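# A Short Proof of the Positivity Theorem for Zero-Error Adversarial MACs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang determined when the zero-error capacity region of a two-user omniscient adversarial multiple access channel (MAC) has nonempty interior, is a union of two segments, is one segment, or is a point. We give a short elementary proof. The converse rests on one extremal choice: among the subcodes of a suitable size, take one whose centroid is longest. This replaces Ramsey's theorem, Komlós's theorem, cone duality and the case analysis of the original argument, and it treats joint and marginal confusability together. The original converse assumes a strict separation between good and non-confusable distributions. We also remove that assumption, as Zhang conjectured possible, whenever the jammer's constraint set has nonempty interior.

## I. Introduction

In an omniscient adversarial MAC, two transmitters send codewords to one receiver. A jammer sees both codewords and chooses the channel states, subject to a convex constraint on their empirical distribution. The receiver must always recover both messages. The capacity is unknown even for one transmitter facing bit flips, so it is natural to ask first which transmitters can have positive rates at the same time.

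Zhang [Zha23] answered this question: positive rates are achievable exactly when time-shared random coding achieves them. The difficult direction is the converse. Its proof extracts a homogeneous pair of subcodes with a hypergraph Ramsey theorem and distinguishes eight patterns of asymmetry. It then handles asymmetric couplings by a theorem of Komlós, and symmetric ones by cone duality and double counting. A second argument treats a single active transmitter.

We show directly that any two large codebooks contain four words whose joint type is close to one produced by time-shared random coding. The proof uses the parallelogram law and a median.

## II. Related work

### A. Generalized Plotkin bounds

The model and the characterization are from [Zha23], whose arXiv version we follow. That work extends the point-to-point theorem of Wang, Budkuley, Bogdanov and Jaggi [WBBJ19]. See [ZBJ20] for list decoding and [DJLSZ24] for a survey. The converses in [WBBJ19, ZBJ20, Zha23] all combine Ramsey's theorem, Komlós's theorem [Kom90] and duality. Ramsey extraction also underlies Chen's recent converse for traceability codes [Che26], which, like our Lemma 9, replaces words by column distributions one at a time.

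### B. Halving and energy increments

The closest precedent we know for our extraction step is Berlekamp's zero-rate bound [SGB67]. It halves a code repeatedly and finds a stage at which a bounded potential barely moves. Bondaschi and Dalai [BD19] review that argument and its Ramsey-theoretic successors. Our step is also an energy increment in the style of Frieze and Kannan [FK99], and its purpose resembles that of the wringing technique of Dueck and Ahlswede [Ahl82]. Our contribution is a form of these ideas that yields the whole converse at once.

### C. Shortening and random coding

For the boundary case we adapt the shortening step of the classical Plotkin bound [Plo60]. Our achievability proof is the time-shared random construction of [WBBJ19, Zha23], with a simpler way of enforcing constant composition.

## III. Overview of our results

1. We prove the characterization under the conventions used in [Zha23], for every convex state constraint. With separation $\varepsilon$, we bound the smaller active codebook by $2^{O(1/\varepsilon^2)}$, in place of a Ramsey number.
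2. When the state constraint has nonempty interior, we prove it without those conventions. This includes the boundary case left open in [Zha23].
3. We show by example that it can fail if both hypotheses are dropped.

The inner bounds of [Zha23] are separate from its main theorem, and we do not revisit them.

## IV. Organization of this paper

Sections V–VIII set up the model, and Section IX states the theorem. Section X outlines the proof. Sections XI and XII prove achievability and the converse. Section XIII discusses extensions.

## V. Notation and preliminaries

Alphabets are finite, logarithms are binary, and $\Delta(\mathcal X)$ is the probability simplex on $\mathcal X$. Words are underlined, and $\tau_{\underline x}$ is the type of $\underline x$. A tuple of words is viewed as one word over the product alphabet. Distances $d(\cdot,\cdot)$ between distributions are in $\ell^1$, with $d(P,\emptyset)=\infty$. A *list* is an indexed family and may have repeated entries.

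We use Chebyshev's inequality, the compactness of the convex hull of a compact subset of $\mathbb R^m$, and Hoeffding's inequality. The last says that an average of $n$ independent $\{0,1\}$-valued variables deviates from its mean by more than $\theta$ with probability at most $2e^{-2n\theta^2}$.

## VI. Basic definitions

### A. Channel and coding

**Definition 1 (Channel).** An omniscient adversarial MAC consists of a function $W:\mathcal X_1\times\mathcal X_2\times\mathcal S\to\mathcal Y$, applied coordinatewise, convex input constraints $\Gamma_i\subseteq\Delta(\mathcal X_i)$, and a nonempty convex state constraint $\Lambda\subseteq\Delta(\mathcal S)$. A state sequence is *admissible* if its type lies in $\Lambda$.

Put $\mathcal Z=\mathcal X_1^2\times\mathcal X_2^2$ and $N=|\mathcal Z|$. A quadruple of words $\underline z=(\underline u,\underline u',\underline v,\underline v')\in\mathcal Z^n$ is *confusable* if
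$$W(\underline u,\underline v,\underline s)=W(\underline u',\underline v',\underline s')$$
for some admissible $\underline s,\underline s'$.

**Definition 2 (Codes).** A code pair consists of lists $\mathcal C_1,\mathcal C_2$ of $M_1,M_2$ words in $\mathcal X_1^n,\mathcal X_2^n$, indexed by messages. It has *zero error* if no two distinct message pairs give a confusable quadruple. A pair $(R_1,R_2)$ is *achievable* if there are zero-error code pairs of arbitrarily large blocklength with $M_i\ge2^{nR_i}$. The *capacity region* is the closure of the set of achievable pairs.

Nothing in the model is random, so zero error is the same as vanishing maximum error probability.

### B. Input distributions

As in [Zha23], we fix $(P_1,P_2)\in\Gamma_1\times\Gamma_2$, delete the symbols of probability zero, and consider constant composition codes. Precisely, along an infinite set of blocklengths we fix feasible types $P_{i,n}\to P_i$, and all words of $\mathcal C_i$ have type $P_{i,n}$. For rational $P_i$ one may take $P_{i,n}=P_i$. Section XIII treats all feasible compositions together.

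## VII. Confusability sets and their properties

For nonempty $D\subseteq\{1,2\}$, thought of as the users whose messages differ, define $\pi_D:\mathcal Z\to\mathcal Z$ by
$$\pi_{1,2}(a,a',b,b')=(a,a',b,b'),\quad \pi_1(a,a',b,b')=(a,a',b,b),\quad \pi_2(a,a',b,b')=(a,a,b,b').$$
These maps act on words coordinatewise and on distributions by push-forward. They commute with taking types and do not increase distances.

A quadruple $(\underline u,\underline u',\underline v,\underline v')$ is *proper* for $(\mathcal C_1,\mathcal C_2)$ if $\underline u,\underline u'$ are entries of $\mathcal C_1$ with different indices and $\underline v,\underline v'$ are entries of $\mathcal C_2$ with different indices. For nonempty $I\subseteq\{1,2\}$, the pair of lists is *$I$-safe* if $\pi_D\underline z$ is non-confusable for every proper $\underline z$ and every nonempty $D\subseteq I$.

**Claim 3.** *The users in $I$ can have positive rates simultaneously if and only if, for some $R>0$ and arbitrarily large $n$, there is an $I$-safe pair of lists, each with at least $2^{nR}$ entries.*

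*Proof.* For lists with at least two entries, being $\{1,2\}$-safe is the same as having zero error. A $\{1\}$-safe pair becomes a zero-error pair when we keep only one entry of $\mathcal C_2$. Conversely, a zero-error pair becomes $\{1\}$-safe when we replace $\mathcal C_2$ by any number of copies of one of its entries. The case $I=\{2\}$ is symmetric. ∎

**Definition 4 (Confusability sets).** A *witness* for $P\in\Delta(\mathcal Z)$ is a joint law of $(a,a',b,b',s,s')$ such that

- $(a,a',b,b')$ has law $P$;
- $W(a,b,s)=W(a',b',s')$ almost surely;
- the laws of $s$ and $s'$ lie in the closure $\overline\Lambda$.

Let $\mathcal K$ be the set of distributions that have a witness. Let $\mathcal J_{1,2}\subseteq\Delta(\mathcal Z)$ consist of the distributions with marginals $P_1,P_1,P_2,P_2$. Put $\mathcal J_D=\pi_D\mathcal J_{1,2}$ and $\mathcal K_D=\mathcal K\cap\mathcal J_D$.

After the repeated coordinate is dropped, $\mathcal K_{1,2},\mathcal K_1,\mathcal K_2$ are the joint and marginal confusability sets of [Zha23]. (There the state constraint is written out in the operational form of the definition.)

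We need two properties. First, $\mathcal K$ is compact, being a projection of the compact set of witnesses. Second, every confusable quadruple has its type in $\mathcal K$, since $\tau_{\underline z,\underline s,\underline s'}$ is a witness.

## VIII. The sets of good distributions

**Definition 5 (Good distributions).** A *mixture* is an element of the compact convex set
$$\mathcal M=\operatorname{conv}\{p^{\otimes2}\otimes q^{\otimes2}:p\in\Delta(\mathcal X_1),\ q\in\Delta(\mathcal X_2)\}.$$
Put $\mathcal G_{1,2}=\mathcal M\cap\mathcal J_{1,2}$ and $\mathcal G_i=\pi_i\mathcal G_{1,2}$. For nonempty $I\subseteq\{1,2\}$, put
$$\mathcal G(I)=\{G\in\mathcal G_{1,2}:\ \pi_DG\notin\mathcal K\text{ for all nonempty }D\subseteq I\}.$$

Thus $\mathcal G:=\mathcal G(\{1,2\})$ is Zhang's set of simultaneously good distributions. Also, $\mathcal G(\{i\})\ne\emptyset$ exactly when $\mathcal G_i\setminus\mathcal K_i\ne\emptyset$.

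## IX. A characterization of the shape of the capacity region

The proof in [Zha23] relies on two conventions.

- **(C1) Types decide confusability.** Compositions are exactly $P_1,P_2$, and a quadruple counts as confusable precisely when its type lies in $\mathcal K$.
- **(C2) Strict separation.** Whenever $\mathcal G(I)=\emptyset$, there is $\varepsilon>0$ such that every $G\in\mathcal G_{1,2}$ satisfies $d(\pi_DG,\mathcal J_D\setminus\mathcal K_D)\ge\varepsilon$ for some nonempty $D\subseteq I$.

For $I=\{i\}$, (C2) is the margin assumed in Zhang's marginal converse. His joint converse assumes such margins one confusability set at a time and sets aside good distributions on a boundary; (C2) makes this explicit. His concluding section lists the case without separation as unsolved.

We can replace both conventions by one condition on the channel.

- **(Int) $\Lambda$ has nonempty interior.** There are $Q_0\in\Lambda$ and $r\in(0,1]$ such that $Q_0+e\in\Lambda$ for every zero-sum vector $e\in\mathbb R^{\mathcal S}$ with $\|e\|_1\le r$.

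This holds for an unconstrained jammer. It also holds for any average cost constraint whose budget exceeds the cost of the cheapest state.

**Theorem 6.** *Assume either (C1) and (C2), or (Int). The users in a nonempty set $I\subseteq\{1,2\}$ can have positive rates simultaneously if and only if $\mathcal G(I)\ne\emptyset$. Consequently, the capacity region is as follows.*

| Case | $\mathcal G$ | $\mathcal G_1\setminus\mathcal K_1$ | $\mathcal G_2\setminus\mathcal K_2$ | Capacity region |
|---|---|---|---|---|
| 1 | nonempty | nonempty | nonempty | contains $[0,R]^2$ for some $R>0$ |
| 2 | empty | nonempty | nonempty | one segment on each axis |
| 3 | empty | nonempty | empty | a segment on the $R_1$-axis |
| 4 | empty | empty | nonempty | a segment on the $R_2$-axis |
| 5 | empty | empty | empty | $\{(0,0)\}$ |

The table follows from the first assertion. Indeed, the achievable set is closed under lowering rates, and taking its closure creates no new pattern of positive coordinates. The cases are exhaustive because $\mathcal G\subseteq\mathcal G(\{i\})$. We prove the first assertion in Theorems 7, 10 and 11.

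**Remark (Some hypothesis is necessary).** Take binary inputs and $\mathcal S=\{0,1,2\}$. Let $W(a,b,0)=(a,b)$, let states $1$ and $2$ output the same erasure symbol, and let $\Lambda=\{Q:Q(1)=\sqrt2\,Q(2)\}$. Some $Q\in\Lambda$ always erases, so $\mathcal K=\Delta(\mathcal Z)$ and the table predicts Case 5. However, the only type in $\Lambda$ is the point mass at $0$. The channel is therefore noiseless, and both rates can be positive.

## X. Overview of proof techniques

For achievability, we sample words from a distribution in $\mathcal G(I)$ and then correct their compositions.

For the converse, we find subcodes on which every linear statistic is concentrated around its mean. A joint type is linear in each of its four words, so we may replace each word by the centroid of its subcode. The result is a mixture, and this settles the separated case.

In the boundary case, we first make the words agree on a small fraction of the coordinates. The jammer uses those coordinates to absorb the approximation error.

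## XI. Achievability

**Theorem 7.** *For any $\Lambda$, if $\mathcal G(I)\ne\emptyset$, then the users in $I$ can have positive rates simultaneously.*

*Proof.* Take $G=\sum_\ell\alpha_\ell\,p_\ell^{\otimes2}\otimes q_\ell^{\otimes2}\in\mathcal G(I)$. Since $\mathcal K$ is closed, there is $\eta>0$ with $d(\pi_DG,\mathcal K)>9\eta$ for all nonempty $D\subseteq I$.

Split the coordinates into blocks of sizes $\alpha_\ell n+O(1)$. Draw $M=\lceil e^{n\eta^2/(9N^2)}\rceil$ words for each user. All symbols are independent, and in block $\ell$ they have law $p_\ell$ for user 1 and $q_\ell$ for user 2.

For a proper quadruple $\underline z$ and $z\in\mathcal Z$, the entry $\tau_{\underline z}(z)$ is an average of $n$ independent indicators and has mean $G(z)+O(1/n)$. For large $n$, Hoeffding's inequality gives
$$\Pr\big[\|\tau_{\underline z}-G\|_1>\eta\text{ for some proper }\underline z\big]\le 2NM^4e^{-n\eta^2/(2N^2)}\longrightarrow0.$$
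Fix an outcome outside this event.

Each word of user $i$ has type within $\eta$ of $P_i$, and hence within $2\eta$ of $P_{i,n}$ for large $n$. Change at most $\eta n$ of its symbols to make its type exactly $P_{i,n}$. Each quadruple changes in at most $4\eta n$ coordinates, so its type moves by at most $8\eta$.

Now every proper $\underline z$ has $\|\tau_{\underline z}-G\|_1\le9\eta$. Hence $\pi_D\tau_{\underline z}\notin\mathcal K$ for all nonempty $D\subseteq I$. The pair is $I$-safe, with or without (C1), and Claim 3 applies. ∎

## XII. Converse

### A. Subcode extraction

**Lemma 8.** *Let $k\ge1$. Every list of at least $2^k$ unit vectors in a real inner product space has a sublist $\mathcal A$, with at least two entries and centroid $\mu$, such that*
$$\mathbb E_{f\in\mathcal A}\,|\langle w,f-\mu\rangle|\le\frac{2\|w\|}{\sqrt k}\qquad\text{for every vector }w,$$
*where $f$ is a uniformly random entry of $\mathcal A$.*

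*Proof.* For $0\le j\le k$, let $e_j\in[0,1]$ be the largest squared norm of the centroid of a sublist of size $2^j$. Some $j\ge1$ has $e_{j-1}-e_j\le1/k$. Let $\mathcal A$ attain $e_j$.

Given $w$, split $\mathcal A$ into equal upper and lower halves at a median $c$ of $\langle w,f\rangle$. Let $\mu_+$ and $\mu_-$ be their centroids. By the parallelogram law,
$$\Big\|\frac{\mu_+-\mu_-}2\Big\|^2=\frac{\|\mu_+\|^2+\|\mu_-\|^2}2-\|\mu\|^2\le e_{j-1}-e_j\le\frac1k.$$
Therefore
$$\mathbb E\,|\langle w,f\rangle-c|=\Big\langle w,\frac{\mu_+-\mu_-}2\Big\rangle\le\frac{\|w\|}{\sqrt k}.$$
The mean $\langle w,\mu\rangle$ is then also within $\|w\|/\sqrt k$ of $c$, and the triangle inequality finishes the proof. ∎

### B. A nearly good quadruple

**Lemma 9.** *Let $k\ge1$, and let $\mathcal C_1,\mathcal C_2$ be lists of words of a common length $n$, each with at least $2^k$ entries. There are a proper quadruple $\underline z$ and a mixture $G$ with*
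$$\|\tau_{\underline z}-G\|_1\le 32N/\sqrt k.$$
*If the lists have constant compositions $P_1,P_2$, then $G\in\mathcal G_{1,2}$.*

*Proof.* Represent a word $\underline u$ by the array $f(t,a)=\mathbf 1\{\underline u(t)=a\}$. This is a unit vector for the inner product $\langle f,h\rangle=\frac1n\sum_{t,a}f(t,a)h(t,a)$. Lemma 8 gives sublists $\mathcal A\subseteq\mathcal C_1$ and $\mathcal B\subseteq\mathcal C_2$, with centroids $\mu$ and $\nu$. Each $\mu(t,\cdot)$ and $\nu(t,\cdot)$ is a distribution, so
$$G=\frac1n\sum_{t=1}^n\mu(t,\cdot)^{\otimes2}\otimes\nu(t,\cdot)^{\otimes2}$$
is a mixture. Its marginals are the average types of $\mathcal A$ and $\mathcal B$, which proves the last assertion.

Fix $z=(a,a',b,b')$ and set
$$F(f,f',g,g')=\frac1n\sum_{t=1}^nf(t,a)\,f'(t,a')\,g(t,b)\,g'(t,b').$$
On a quadruple of words $F$ equals $\tau_{\underline z}(z)$, while $F(\mu,\mu,\nu,\nu)=G(z)$. If three arguments are fixed arrays with entries in $[0,1]$, then $F$ has the form $\langle w,\cdot\rangle$ in the remaining one, with $\|w\|\le1$.

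Draw $f,f'$ from $\mathcal A$ and $g,g'$ from $\mathcal B$, independently and uniformly. Replace them by their centroids one at a time. By Lemma 8, applied conditionally on the other three arguments, each replacement changes $F$ by at most $2/\sqrt k$ in expected absolute value. Summing over the four replacements and over $z$ gives
$$\mathbb E\,\|\tau_{\underline z}-G\|_1\le8N/\sqrt k.$$
The quadruple is proper with probability $(1-1/|\mathcal A|)(1-1/|\mathcal B|)\ge1/4$. Conditioned on this event, the expectation is at most $32N/\sqrt k$. ∎

### C. The separated case

**Theorem 10.** *Assume (C1) and (C2), and let $\mathcal G(I)=\emptyset$. For any integer $k>(32N/\varepsilon)^2$, every $I$-safe pair has $\min\{M_1,M_2\}<2^k$. In particular, the users in $I$ cannot all have positive rates.*

*Proof.* Otherwise Lemma 9 gives a proper $\underline z$ and $G\in\mathcal G_{1,2}$ with $\|\tau_{\underline z}-G\|_1<\varepsilon$. Take the set $D$ that (C2) provides for $G$. Then $\pi_D\tau_{\underline z}$ lies in $\mathcal J_D$ at distance less than $\varepsilon$ from $\pi_DG$, so it lies in $\mathcal K_D$. By (C1), $\pi_D\underline z$ is confusable, a contradiction. The last assertion follows from Claim 3. ∎

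This completes the proof of Theorem 6 in the setting of [Zha23].

### D. Removing the conventions

**Theorem 11.** *Assume (Int). If $\mathcal G(I)=\emptyset$, then the users in $I$ cannot all have positive rates.*

*Proof.* Suppose they can. By Claim 3, for some $R>0$ and arbitrarily large $n$ there are $I$-safe pairs of lists with at least $2^{nR}$ entries each. Fix $\delta\in(0,1)$ with $\delta\log N<R$. With $Q_0$ and $r$ as in (Int), put $\lambda=\delta r/4$.

*Step 1: Shorten.* Form a set $T$ by including each coordinate independently with probability $\delta$. Call $T$ *fair* to a word if, for every symbol, its count in $T$ is within $n^{2/3}$ of $\delta$ times its total count. By Chebyshev's inequality, this fails for a given word with probability at most $Nn^{-1/3}$. So for large $n$, some $T$ is fair to at least half the entries of each list. In particular, $|T|=\delta n+o(n)$.

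By pigeonhole, each list has a sublist of at least $2^{nR-1}N^{-|T|}$ such entries that agree on $T$. This number tends to infinity. By fairness, the restrictions of these words to $T^c$ have types $P_1+o(1)$ and $P_2+o(1)$, respectively.

*Step 2: Find a quadruple.* Apply Lemma 9 to these restrictions, with $k\to\infty$. We obtain proper quadruples $\underline z=(\underline u,\underline u',\underline v,\underline v')$ with $\underline u=\underline u'$ and $\underline v=\underline v'$ on $T$, whose types on $T^c$ are within $o(1)$ of $\mathcal M$. Along a subsequence, these types converge to some $G$. It lies in $\mathcal M$ and has the prescribed marginals, so $G\in\mathcal G_{1,2}$.

*Step 3: Jam.* The distribution
$$\widetilde G=(1-\lambda)G+\lambda\,P_1^{\otimes2}\otimes P_2^{\otimes2}$$
lies in $\mathcal G_{1,2}$, has full support, and is within $2\lambda$ of $G$. Since $\mathcal G(I)=\emptyset$, the distribution $\pi_D\widetilde G$ has a witness for some nonempty $D\subseteq I$. Let $V(s,s'\mid z)$ be the conditional law of the states in this witness. By full support, it is defined for every $z\in\pi_D(\mathcal Z)$.

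We choose state sequences $\underline s,\underline s'$ for $\pi_D\underline z$ as follows.

- Among the coordinates of $T^c$ where $\pi_D\underline z$ equals $z$, use the pairs $(s,s')$ in the support of $V(\cdot\mid z)$, in proportions $V(s,s'\mid z)$ up to rounding.
- On $T$, take $\underline s=\underline s'$, with type $Q_0+o(1)$.

The two outputs agree on $T^c$ by the definition of a witness. They agree on $T$ because the inputs and states agree there.

It remains to check admissibility. On $T^c$, the type of $\underline s$ converges to the law of $s$ obtained by applying $V$ to $\pi_DG$. Applying $V$ to $\pi_D\widetilde G$ instead gives a law in $\overline\Lambda$. The limit is therefore within $3\lambda$ of some $Q\in\Lambda$. Hence
$$\tau_{\underline s}=(1-\delta)Q+\delta Q_0+e,$$
where $e$ has zero sum and $\|e\|_1\le3\lambda+o(1)\le\delta r$ for large $n$. By (Int) and convexity,
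$$\tau_{\underline s}=(1-\delta)Q+\delta\,(Q_0+e/\delta)\in\Lambda.$$
The same argument applies to $\underline s'$. Thus $\pi_D\underline z$ is confusable, contradicting $I$-safety. ∎

## XIII. Concluding remarks and open problems

1. **All compositions at once.** Assume (Int), and suppose $\mathcal G(I)=\emptyset$ for every $(P_1,P_2)\in\Gamma_1\times\Gamma_2$. Then no feasible codes of any composition give all users in $I$ positive rates. To see this, delete the symbols that $\Gamma_i$ forbids. Pass to constant composition subcodes, at polynomial cost, and to a subsequence along which the compositions converge. Steps 1 and 2 are unchanged. In Step 3, mix $G$ with $\widetilde P_1^{\otimes2}\otimes\widetilde P_2^{\otimes2}$, where $\widetilde P_i$ lies in the relative interior of $\Gamma_i$. The result has full support and feasible marginals, which is all that step needs.

2. **More transmitters.** For $L$ users, take tuples of $2L$ words, and let $\pi_D$ overwrite the primed word by the unprimed one for each user outside $D$. The proofs change only in their constants. For instance, $32N$ in Lemma 9 becomes $4L2^LN$, where $N=\prod_i|\mathcal X_i|^2$.

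3. **Constraints with empty interior.** For any $\Lambda$, its closed $\gamma$-neighborhood in the simplex satisfies (Int). By compactness, the corresponding confusability sets decrease to $\mathcal K$ as $\gamma\downarrow0$. So, with no hypothesis on $\Lambda$ beyond convexity, $\mathcal G(I)\ne\emptyset$ exactly when the users in $I$ can have positive rates against some such neighborhood. We do not know whether (C1) alone suffices for Theorem 6 when $\Lambda$ has empty interior. That part of Zhang's boundary conjecture is not settled here.

4. **Code sizes.** We do not know the optimal dependence on $\varepsilon$ in Theorem 10.
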